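# Entanglement entropy from one-point functions in general CFT states

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary perturbation of the vacuum of a unitary CFT, we write the second-order entanglement entropy of a ball as a sum over primary operators. We evaluate the terms in closed form as quadratic functionals of the one-point functions in the causal diamond. The result covers every dimension and tensors of every symmetry type, and assumes neither large $N$ nor a gravity dual. For the stress tensor in $d\ge3$, it consists of three Gamma-function kernels with a coefficient fixed by $C_T$. All terms have the same sign, so the gravitational formula of arXiv:1604.05308 is the largest entropy compatible with the light one-point functions, and we determine which perturbations attain it. We also find the optimal bound given only the energy density. For a dense set of states, the same sum bounds the entropy nonperturbatively from both sides.

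## 1 Introduction

Entanglement entropy is a nonlocal and nonlinear function of the state. In holographic states it is nevertheless determined, at least perturbatively, by local data. One-point functions fix the asymptotics of the bulk fields, the field equations fix the geometry, and extremal surfaces give the entropies. Beach, Lee, Rabideau and Van Raamsdonk [1] developed this into an expansion for the entropy of a ball $B$, and proposed comparison with the true entropy as a test of whether a state is holographic.

The expansion starts from

$$S_B=S_B^{vac}+\Delta\langle H_B\rangle-S(\rho\|\rho_0),\tag{1.1}$$

where $\rho$ and $\rho_0$ are the state and the vacuum restricted to $B$. The modular energy $\Delta\langle H_B\rangle$ is linear in the stress tensor. For a family of states with parameter $\lambda$, the relative entropy begins at $\frac12\lambda^2\mathcal F$, where $\mathcal F$ is the quantum Fisher information, and we write $\delta^{(2)}S_B=-\frac12\mathcal F$. For holographic states $\mathcal F$ is the canonical energy [2]. In [1] this was expressed as a bulk integral of fields reconstructed from one-point functions, and reduced to a boundary kernel for the two-dimensional stress tensor.

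The two-dimensional formula was extended to all orders for conformal transformations of the vacuum in [3]. Faulkner et al. [4] showed that the canonical energy formula holds in any CFT for states prepared by scalar and stress tensor sources (see also [5]). Closest to the present work, Sárosi and Ugajin [6] expanded the density matrix of a state created by a local operator in OPE blocks, and identified the quadratic contribution of a scalar primary with a canonical energy. The idea of organizing $\mathcal F$ by conformal families is theirs. Small-ball limits appear in [7, 8].

Here we solve the second-order problem for arbitrary perturbations and arbitrary spin, in terms of boundary data alone. To our knowledge, neither the general formula nor its stress tensor term for $d\geq3$ has been obtained before.

### General second-order result

Map the causal diamond $D_B$ to the Rindler wedge $x^\pm=x^1\pm x^0=e^{u\pm\tau}$, with transverse coordinates $y^i$. The wedge is conformal to the cylinder $\mathbb R\times H^{d-1}$ with time $\tau$. On the cylinder, let $(\cdot\,,\cdot)$ be the $L^2$ product, and set

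$$\omega=i\partial_\tau,\qquad k^2=-\nabla_H^2-\kappa^2,\qquad \kappa=\tfrac{d-2}{2}.$$

For $\nu>-1$ and a distribution $\varphi$ on the wedge, define

$$\mathcal Q_\nu[\varphi]=(\Phi,\mathcal K_\nu\Phi),\qquad \Phi=e^{(\nu+d/2)u}\varphi,\tag{1.2}$$

$$\mathcal K_\nu=\frac{4^{1-\nu}\pi^3\,\omega}{\sinh\pi\omega}\,\Big|\Gamma\big(\tfrac{\nu+1+i\omega+ik}{2}\big)\,\Gamma\big(\tfrac{\nu+1+i\omega-ik}{2}\big)\Big|^{-2}.\tag{1.3}$$

Our main result is that, for any perturbation of the vacuum,

$$\boxed{\;\delta^{(2)}S_B=-\frac12\sum_{\text{primaries }O}\mathcal F_O,\qquad \mathcal F_O=\sum_a\frac1{w_a}\,\mathcal Q_{\nu_a}\big[\mathcal D_a\langle O\rangle_1\big].\;}\tag{1.4}$$

Here $\langle O\rangle_1$ is the first-order one-point function and $a$ labels the finitely many polarizations of $O$. The numbers $w_a>0$ and $\nu_a$ depend only on the dimension, spin and normalization of $O$. The operators $\mathcal D_a$, constructed in Section 3.2, consist of derivatives and of integrals along null rays inside the wedge.

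The first equality holds without exception. The second holds for every primary except those with $\Box O=0$. These are the chiral fields in $d=2$, which we treat in Section 3.3, and the free fields, whose terms are given by the variational formula (3.1).

### Explicit results for the stress tensor

For $d\ge3$, define $\theta,\theta_i,\theta_{ij}$ on the wedge by

$$\partial_+^2\theta=\langle T_{++}\rangle_1,\qquad \partial_+(\theta_i+\partial_i\theta)=\langle T_{+i}\rangle_1,$$

$$\theta_{ij}=\big[\langle T_{ij}\rangle_1-\partial_i\theta_j-\partial_j\theta_i-\partial_i\partial_j\theta\big]_{\rm traceless},\tag{1.5}$$

with $\theta,\theta_i\to0$ as $x^+\to\infty$. In Section 4 we find

$$\mathcal F_T=\frac1{w_T}\Big(\frac{d-1}{d-2}\,\mathcal Q_{\frac d2-2}[\theta]+2\sum_i\mathcal Q_{\frac d2-1}[\theta_i]+\sum_{i,j}\mathcal Q_{\frac d2}[\theta_{ij}]\Big),\tag{1.6}$$

$$w_T=\frac{(d-1)\,\pi^{d/2+1}}{2^{d-2}\,\Gamma(d+2)\,\Gamma(d/2)}\;C_T .$$

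This is the higher-dimensional counterpart of the kernel of [1].

### Maximal entropy and the test for holographic states

The gravitational prediction of [1] keeps only the light single-trace operators in (1.4). Every omitted term lowers the entropy. A perturbation therefore passes the test at second order if and only if all other primaries have vanishing first-order one-point functions in $D_B$. In this sense the prediction is a maximal entropy at fixed one-point functions, a notion studied holographically in [9].

We also find the maximum when only the energy density $\epsilon=\langle T_{\tau\tau}\rangle_1$ on the cylinder is known. For any four-dimensional CFT, with $C_T=40c/\pi^4$, it is

$$\delta^{(2)}S_B\le-\frac{6\pi^2}{c}\Big(\epsilon,\ \frac{\omega\,(\cosh\pi\omega+\cosh\pi k)}{(k^2+1)(k^2+4)\sinh\pi\omega}\ \epsilon\Big).\tag{1.7}$$

### Finite perturbations

Consider a normalized state $A'\Omega$, where $\Omega$ is the vacuum and $A'$ is a bounded operator localized outside $B$. Such states are dense. With $\mathcal F=\sum_O\mathcal F_O$ evaluated on the exact one-point functions, we show in Section 5 that

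$$\Delta\langle H_B\rangle-\log(1+\mathcal F)\ \le\ S_B-S_B^{vac}\ \le\ \Delta\langle H_B\rangle-\frac{\mathcal F}{2\|A'\|^2}.\tag{1.8}$$

### Discussion

At fixed $\omega$, the kernel (1.3) grows like $e^{\pi k}$ up to a power. It is therefore not the transform of a tempered position-space kernel, and should be used in spectral form. Similar growth is familiar from Rindler reconstruction [10]. It is absent for chiral fields, which explains the simple form of the kernel in [1].

Our results are restricted to balls, and beyond second order they are inequalities. It would be interesting to have a nonperturbative version of (1.7) that involves the energy density alone.

## 2 Background

### 2.1 The ball and the Rindler wedge

We consider a unitary CFT in $d\ge2$ with two standard properties.

The first is the state–operator correspondence. The bosonic Hilbert space is

$$\mathcal H=\mathbb C\Omega\oplus\bigoplus_O\mathcal H_O,\tag{2.1}$$

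where $O$ runs over an orthogonal basis of Hermitian primaries other than the identity (quasi-primaries if $d=2$). The space $\mathcal H_O$ is the closed span of the vectors $O(f)\Omega$, with $O(f)=\int f\cdot O$. Observables are bosonic, so fermionic states play no role.

The diamond of a ball of radius $R$ is mapped to the cylinder by [11]

$$x^0=\frac{R\sinh\tau}{\cosh\tau+\cosh\sigma},\qquad |\vec x|=\frac{R\sinh\sigma}{\cosh\tau+\cosh\sigma},$$

where $\sigma$ is geodesic distance from the center of $H^{d-1}$. The wedge has metric $e^{2u}(-d\tau^2+du^2+e^{-2u}dy^2)$. In orthonormal frames, a one-point function of dimension $\Delta$ is carried from the diamond to the cylinder by the factor $[R/(\cosh\tau+\cosh\sigma)]^\Delta$, and from there to the wedge by $e^{-\Delta u}$. The map from diamond to wedge is implemented by a unitary that preserves (2.1), so we work in the wedge.

The second property is the Bisognano–Wichmann theorem [12]. The wedge algebra $\mathcal A$ has modular operator $e^{-2\pi K}$, where $K$ generates translations of $\tau$. Its modular conjugation $J$ obeys $JKJ=-K$ and

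$$Je^{-\pi K}A\Omega=A^\dagger\Omega.$$

This holds for $A\in\mathcal A$ and for fields smeared in the wedge, which are affiliated with $\mathcal A$. The closure of $\{A\Omega:A=A^\dagger\in\mathcal A\}$ is the real subspace

$$\mathcal V=\{v:\ Je^{-\pi K}v=v\}.$$

We use the following standard fact, proved in Appendix A.

**Lemma.** *Let $\mathcal V'\subset\mathcal V$ be a boost-invariant real subspace, and let $P$ project onto its closed complex span. Then $P$ commutes with $K$ and $J$, and $P\mathcal V$ is the closure of $\mathcal V'$.*

### 2.2 Quantum Fisher information

Take unit vectors $\Psi(\lambda)=\Omega+\lambda\psi+o(\lambda)$, with $\psi$ otherwise arbitrary. Mixed states are included by purification. Then

$$\delta\rho(A)=\langle\psi,A\Omega\rangle+\langle\Omega,A\psi\rangle,\qquad \langle O(f)\rangle_1=2\,\mathrm{Re}\langle\psi,O(f)\Omega\rangle\tag{2.2}$$

for real $f$. The Fisher information is

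$$\mathcal F=\sup_{A=A^\dagger}\big\{2\,\delta\rho(A)-\|A\Omega\|_*^2\big\},\qquad \|v\|_*^2=\Big\langle v,\frac{1-e^{-2\pi K}}{2\pi K}\,v\Big\rangle.\tag{2.3}$$

For density matrices, $\|A\Omega\|_*^2=\int_0^1ds\,\mathrm{tr}(\rho_0^sA\rho_0^{1-s}A)$. The supremum is then attained at $A=\partial_\lambda\log(\rho_0+\lambda\delta\rho)|_{\lambda=0}$ and equals $\mathrm{tr}(\delta\rho\,A)$, which is the expression used in [1, 2]. The form (2.3) needs no regulator, and we allow the value $+\infty$.

The logarithmic mean is at most the arithmetic mean, and $\|e^{-\pi K}v\|=\|v\|$ on $\mathcal V$. Hence $\|v\|_*\le\|v\|$ there. It follows that

$$\mathcal F=\sup_{v\in\mathcal V}I(v),\qquad I(v)=4\,\mathrm{Re}\langle\psi,v\rangle-\|v\|_*^2,\tag{2.4}$$

where $I$ is continuous on $\mathcal V$.

## 3 Second-order contribution to entanglement entropy

For each primary, define

$$\mathcal F_O=\sup_f\big\{2\langle O(f)\rangle_1-\|O(f)\Omega\|_*^2\big\},\tag{3.1}$$

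where $f$ is real, smooth and compactly supported in the wedge. This depends on the state only through $\langle O\rangle_1$ in the wedge. Rescaling $f$ shows that $\mathcal F_O\ge0$, with equality exactly when $\langle O\rangle_1$ vanishes there.

Let $\mathcal V_O\subset\mathcal V$ be the closure of these vectors $O(f)\Omega$. By the Reeh–Schlieder argument, their complex span is dense in $\mathcal H_O$. By (2.1) and the Lemma, finite sums from $\mathbb R\Omega$ and the $\mathcal V_O$ are then dense in $\mathcal V$.

The spaces $\mathcal H_O$ are orthogonal and invariant under $K$, so $I$ is additive on such sums. The vacuum contributes nothing, because $\mathrm{Re}\langle\psi,\Omega\rangle=0$. Maximizing each term separately gives

$$\mathcal F=\sum_O\mathcal F_O.\tag{3.2}$$

For any set $\mathcal S$ of primaries, we therefore have

$$\delta^{(2)}S_B\le-\tfrac12\sum_{O\in\mathcal S}\mathcal F_O.\tag{3.3}$$

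When the right side is finite, equality holds if and only if $\langle O\rangle_1=0$ in $D_B$ for all $O\notin\mathcal S$. The bound is attained in every CFT: projecting $\psi$ onto $\bigoplus_{O\in\mathcal S}\mathcal H_O$ preserves the one-point functions in $\mathcal S$ and removes the others.

Now let $\mathcal S$ be the light single-trace operators of a holographic theory. States prepared by sources for these operators have $\psi$ in this subspace, and their Fisher information is the canonical energy [2, 4]. So the right side of (3.3) is the prediction of [1], which proves the criterion stated in the introduction. If $\psi$ has bounded energy, the $\langle O\rangle_1$ are real analytic, and passing the test for one ball implies passing it for all balls.

### 3.1 Scalar operators

Let $\langle O(x)O(0)\rangle=(x^2)^{-\Delta}$, with $\nu=\Delta-d/2>-1$. In momentum space this is $N_\Delta m^{2\nu}$ on the forward cone [13], where

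$$m^2=-p^2,\qquad N_\Delta=\frac{2^{1-2\nu}\pi^{d/2+1}}{\Gamma(\Delta)\Gamma(\nu+1)}.$$

On the cylinder, the two-point function with $e^{-\pi K}$ inserted is

$$G(\tau,\sigma)=(2\cosh\tau+2\cosh\sigma)^{-\Delta}.$$

Convolution with $G$ commutes with the isometries, so it is a function $\hat G(\omega,k)$. This transform is known [14, 15]. We derive it because the method is needed again below.

Act on the eigenfunction $e^{-i\omega\tau+(\kappa+ik)u}$, and evaluate at $\tau=u=y=0$. Since $2\cosh\sigma=2\cosh u+e^{-u}y^2$, we find that $\hat G$ is the Fourier transform in $(\tau,u)$ of

$$e^{-\kappa u}\!\int d^{d-2}y\;G=\frac{\pi^\kappa\,\Gamma(\nu+1)}{\Gamma(\Delta)}\Big(4\cosh\tfrac{\tau+u}2\cosh\tfrac{\tau-u}2\Big)^{-\nu-1}.\tag{3.4}$$

The transform factorizes in $\tau\pm u$. Using the beta integral

$$\int ds\;e^{iqs}\,(2\cosh\tfrac s2)^{-2a}=\frac{|\Gamma(a+iq)|^2}{\Gamma(2a)},\tag{3.5}$$

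we obtain

$$\hat G=\frac{\pi^\kappa}{2\,\Gamma(\Delta)\Gamma(\nu+1)}\Big|\Gamma\big(\tfrac{\nu+1+i\omega+ik}{2}\big)\Gamma\big(\tfrac{\nu+1+i\omega-ik}{2}\big)\Big|^2.\tag{3.6}$$

The weight in (2.3) equals $e^{-\pi K}\sinh(\pi K)/\pi K$. With $F=e^{(d-\Delta)u}f$ and $\Phi=e^{\Delta u}\langle O\rangle_1$, equation (3.1) becomes

$$\mathcal F_O=\sup_F\{2(\Phi,F)-(F,MF)\},\qquad M=\frac{\sinh\pi\omega}{\pi\omega}\,\hat G=\frac{N_\Delta}{\mathcal K_\nu}.$$

The function $M$ is positive, and Stirling's formula shows that it is polynomially bounded. Test functions are dense in every Sobolev space of the cylinder, so the vectors $M^{1/2}F$ are dense in $L^2$. By the Riesz theorem, the supremum is finite exactly when $\Phi=M^{1/2}h$ for some $h\in L^2$, and it then equals $(h,h)$. This gives the precise meaning of (1.2), and proves

$$\mathcal F_O=N_\Delta^{-1}\,\mathcal Q_\nu[\langle O\rangle_1].\tag{3.7}$$

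### 3.2 Operators with spin

We now reduce a rank-$\ell$ tensor primary of any symmetry type to scalars. This is possible because (3.1) involves only the two-point function and one boost. The construction is a boundary version of Metsaev's light-cone description of AdS fields as decoupled scalars [16].

We assume that the two-point function has no contribution at $p^2=0$. By the classification of unitary representations [17], this excludes only the fields with $\Box O=0$. In the remaining cases $\nu=\Delta-d/2>-1$.

#### Diagonalizing the two-point function

Let $W_0$ be the momentum-space two-point function at $p=(1,\vec0)$. It is a nonnegative Hermitian matrix on tensor components. In position space the two-point function is $\mathcal I(x)/(x^2)^\Delta$, where $\mathcal I$ is rational, even and Lorentz covariant. By locality $\mathcal I$ is a symmetric matrix, so $W_0$ is real.

Covariance of $\mathcal I$ extends to the complex Lorentz group, which contains $(x^0,x^1,y)\to(-x^0,-x^1,y)$. Because $\mathcal I$ is even, this acts on its argument like $y\to-y$, which fixes $(1,\vec 0)$. Hence $W_0$ commutes with the action of this map on tensor indices. That action is $-1$ raised to the number of indices equal to $0$ or $1$, which we call longitudinal.

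We can therefore write

$$W_0=\sum_aw_a\,v_av_a^T,\qquad w_a>0,$$

where the $v_a$ are real and orthonormal, and each has only even or only odd numbers of longitudinal indices. Let $r_a$ be the largest such number occurring in $v_a$.

For a unit-normalized symmetric traceless tensor in $d\ge3$, the eigenspaces are the $SO(d-1)$ representations of spin $j\le\ell$, with eigenvalues [13]

$$w_j=N_\Delta\,\frac{\Delta-1}{\Delta+\ell-1}\,\frac{(\Delta-d+2-\ell)_{\ell-j}}{(\Delta+j-1)_{\ell-j}}.\tag{3.8}$$

For other symmetry types, $W_0$ is likewise a finite matrix fixed by conformal symmetry.

#### The light-front frame

Let $n$ be the null vector along $x^+$, so that $n\cdot p=p_+$, and let $\hat y_i$ be the transverse unit vectors. For timelike $p$, the vectors

$$e_0=\frac pm,\qquad e_1=-\frac pm-\frac{m}{p_+}\,n,\qquad e_i=\hat y_i-\frac{p_i}{p_+}\,n\tag{3.9}$$

form an orthonormal frame, which reduces to the standard one at rest. The frame components of $O$ thus have two-point function $m^{2\nu}W_0$. Define

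$$\phi_a=\mathcal D_aO=(im)^{r_a}\,v_a^{A_1\cdots A_\ell}\,e^{\mu_1}_{A_1}\cdots e^{\mu_\ell}_{A_\ell}\,O_{\mu_1\cdots\mu_\ell},\qquad \nu_a=\nu+r_a.\tag{3.10}$$

Substituting $p=-i\partial$ and $m^2=\Box$ gives

$$im\,e_0=\partial,\qquad im\,e_1=n\,\Box\,\partial_+^{-1}-\partial,\qquad e_i=\hat y_i-n\,\partial_i\partial_+^{-1}.$$

By the parity property of $v_a$, the leftover powers of $im$ are even. So $\mathcal D_a$ is a real polynomial in $\partial$ and $\partial_+^{-1}$, of degree at most $\ell$ in the latter.

The frame is unchanged when $n$ is rescaled, so each $\phi_a$ transforms as a scalar under $K$. In momentum space,

$$\langle\phi_a\phi_b\rangle=\delta_{ab}\,w_a\,m^{2\nu_a}.\tag{3.11}$$

Since $\nu_a>-1$, the vectors $\phi_a(g)\Omega$ are normalizable for every test function $g$. Together they span $\mathcal H_O$.

#### Localization in the wedge

It remains to show that $\partial_+^{-1}$ uses no information from outside the wedge. Let $g$ be a real test function supported in the wedge. Let $\mathsf A_L$ average over the translations $x^+\to x^++s$ with $0\le s\le L$, which map the wedge into itself.

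The function $(1-\mathsf A_L)g$ integrates to zero along each null line. It is therefore $\partial_+$ of a test function supported in the wedge. Iterating, $(1-\mathsf A_L)^\ell g=\partial_+^\ell g_L$ with $g_L$ of the same kind. Since $\partial_+^\ell\mathcal D_a$ is a differential operator,

$$\phi_a\big((1-\mathsf A_L)^\ell g\big)\Omega\in\mathcal V_O.$$

In momentum space, $\mathsf A_L$ is a uniformly bounded multiplier that tends to zero for $p_+\ne0$. Dominated convergence as $L\to\infty$ gives $\phi_a(g)\Omega\in\mathcal V_O$.

By the Riemann–Lebesgue lemma, $\langle\phi_a\rangle_1$ tends to zero, as a distribution, when translated toward $x^+=+\infty$. In the wedge it is therefore the unique decaying solution of

$$\partial_+^\ell\langle\phi_a\rangle_1=(\partial_+^\ell\mathcal D_a)\langle O\rangle_1.$$

This is the meaning of $\mathcal D_a\langle O\rangle_1$ in (1.4).

Finally, the Reeh–Schlieder argument applies to each $\phi_a$, since its spectrum lies in the forward cone. By the Lemma, sums of the vectors $\phi_a(g)\Omega$, with $g$ real and supported in the wedge, are dense in $\mathcal V_O$. By (3.11), the supremum (3.1) splits into a sum over $a$. Each term is the scalar problem of Section 3.1 with $(N_\Delta,\nu)$ replaced by $(w_a,\nu_a)$. This completes the proof of (1.4).

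### 3.3 Example: chiral operators in CFT$_2$

Take a unit-normalized chiral field of integer weight $h$. On the diamond, write its null coordinate as $x=R\tanh(s/2)$, and set $\Phi=(dx/ds)^h\langle O\rangle_1$. Then $G=(2\cosh\frac s2)^{-2h}$. The argument of Section 3.1, with (3.5), gives

$$\mathcal F_O=\Gamma(2h)\int ds\;\Phi\prod_{j=1}^{h-1}\big(j^2-\partial_s^2\big)^{-1}\Phi.\tag{3.12}$$

For $T_{++}$ we have $h=2$ and two-point coefficient $c/8\pi^2$. The Green function of $1-\partial_s^2$ is $\frac12e^{-|s_1-s_2|}$. Returning to $x$, we find

$$\mathcal F_{T_{++}}=\frac{6\pi^2}{cR^2}\int_{-R}^R\! dx_1dx_2\,(R-x_>)^2(R+x_<)^2\,\langle T_{++}(x_1)\rangle_1\langle T_{++}(x_2)\rangle_1,$$

where $x_>$ and $x_<$ are the larger and smaller of $x_1,x_2$. This is exactly the kernel of [1].

## 4 Stress tensor contribution in higher dimensions

### 4.1 General one-point function

For $\Delta=d$ and $\ell=2$, only $j=2$ survives in (3.8). Multiplying by $C_T$ gives the constant $w_T$ in (1.6). Components along $e_0$ vanish. The remaining frame components, with $I=(1,i)$, have two-point function

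$$\langle T_{IJ}T_{KL}\rangle=w_T\,m^d\Big(\tfrac12\delta_{IK}\delta_{JL}+\tfrac12\delta_{IL}\delta_{JK}-\tfrac1{d-1}\delta_{IJ}\delta_{KL}\Big).$$

Let $\theta,\theta_i,\theta_{ij}$ temporarily denote the operator versions of (1.5). By conservation we may replace $e_1$ by $-mn/p_+$. The frame components are then

$$T_{11}=-m^2\theta,\qquad T_{1i}=-im\,\theta_i,\qquad [T_{ij}]_{\rm traceless}=\theta_{ij}.$$

These three fields are mutually orthogonal and span $\mathcal H_T$. Their two-point functions are

$$\langle\theta\theta\rangle=\tfrac{d-2}{d-1}\,w_T\,m^{d-4},\qquad \langle\theta_i\theta_j\rangle=\tfrac12\,w_T\,\delta_{ij}\,m^{d-2},\tag{4.1}$$

and, for $\theta_{ij}$, $w_Tm^d$ times the projector onto symmetric traceless tensors.

The corresponding indices $\nu=\frac d2-2,\ \frac d2-1,\ \frac d2$ all exceed $-1$ when $d\ge3$. The localization argument of Section 3.2 therefore applies unchanged, and gives (1.6). For $d=3$ the last term is absent.

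### 4.2 Optimal bound from the energy density

Restrict (3.1) to test tensors on the cylinder with only a $\tau\tau$ component, and call the resulting supremum $\mathcal F_\epsilon$. Then $\mathcal F\ge\mathcal F_T\ge\mathcal F_\epsilon$.

The energy density $e^{2\kappa u}T_{\mu\nu}(\partial_\tau)^\mu(\partial_\tau)^\nu$ is a scalar on the cylinder, so we can follow Section 3.1. Its correlator $G_\epsilon$ was also studied in [15]. The $y$ integral in (3.4) sets $p_i=0$. There, for $\alpha,\beta\in\{+,-\}$,

$$T_{\alpha\beta}=(\partial_\alpha\partial_\beta-\eta_{\alpha\beta}\Box)\theta,\qquad T_{\alpha\beta}(\partial_\tau)^\alpha(\partial_\tau)^\beta=\partial_u(\partial_u-1)\theta.$$

The field $\theta$ has dimension $2\kappa$. So the expression (3.4) for the energy density follows from that for $\theta$ by acting with $(\partial_u-\kappa)(\partial_u-\kappa-1)$ at each of the two points. This gives

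$$\hat G_\epsilon=(k^2+\kappa^2)\big(k^2+\tfrac{d^2}4\big)\,\hat G_\theta.$$

With the normalization (4.1), we obtain

$$\mathcal F_\epsilon=\frac{d-1}{(d-2)\,w_T}\Big(\epsilon,\ \frac{\mathcal K_{d/2-2}}{(k^2+\kappa^2)(k^2+d^2/4)}\ \epsilon\Big).\tag{4.2}$$

In $d=4$ we have $w_T=\pi^3C_T/160$ and $\mathcal K_0=2\pi\omega(\cosh\pi\omega+\cosh\pi k)/\sinh\pi\omega$, which gives (1.7).

The bound $\mathcal F\ge\mathcal F_\epsilon$ is optimal. Apply the Lemma to the vectors created by the smeared energy density. The perturbation $P\psi$ has the same $\epsilon$ as $\psi$, and by (2.4) its Fisher information is exactly $\mathcal F_\epsilon$.

#### Spherical symmetry

If $\langle T_{\mu\nu}\rangle_1$ is $O(d-1)$ invariant about the center of the ball, then $\mathcal F_T=\mathcal F_\epsilon$. To see this, average $f$ over rotations in (3.1). The linear term is unchanged and the norm cannot increase, so we may take $f$ invariant.

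Adding a pure trace or a term $\nabla^{(\mu}X^{\nu)}$ to $f$, with $X$ compactly supported, does not change $T(f)\Omega$. Modulo a trace, the spatial part of $f$ is

$$q(\tau,\sigma)\Big(\hat\sigma^a\hat\sigma^b-\frac{g^{ab}}{d-1}\Big),$$

where $\hat\sigma$ is the unit radial vector. This is the traceless part of $\nabla^{(a}X^{b)}$ for the smooth, compactly supported vector

$$X=-\hat\sigma\,\sinh\sigma\int_\sigma^\infty\frac{q\,d\sigma'}{\sinh\sigma'},$$

so it can be removed. The remaining $f^{\tau a}$ is radial. It is thus the gradient of a compactly supported function, and is removed by a vector $X\propto\partial_\tau$. Only $f^{\tau\tau}$ is left.

### Consistency check: homogeneous perturbations

For a constant scalar one-point function $v$ in the diamond, $\Phi=v(2R)^\Delta G$. By (3.5), $\pi\omega/\sinh\pi\omega$ is the Fourier transform of $(2\cosh\frac\tau2)^{-2}$. Hence

$$\mathcal F_O=v^2(2R)^{2\Delta}\int\frac{G(\tau,0)\,d\tau}{4\cosh^2(\tau/2)}=\frac{\sqrt\pi\,\Gamma(\Delta+1)}{2\,\Gamma(\Delta+\frac32)}\,v^2R^{2\Delta},$$

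in agreement with [1, 7].

A uniform, isotropic stress tensor with energy density $\mathcal E$ is proportional to the two-point function with $T_{00}$ inserted at infinity, so $\epsilon\propto G_\epsilon$. Using $G_\epsilon(\tau,0)=\frac{d-1}dC_T(2\cosh\frac\tau2)^{-2d}$, the same steps give the result of [7],

$$\delta^{(2)}S_B^{(T)}=-\frac{d\sqrt\pi\,\Gamma(d+1)}{4(d-1)\,\Gamma(d+\frac32)}\,\frac{\mathcal E^2R^{2d}}{C_T}.$$

We can test the $k$ dependence and normalization of (4.2) separately. In $d=4$, integrating against the Plancherel measure gives

$$\int\frac{d\omega}{2\pi}\int_0^\infty\frac{k^2dk}{2\pi^2}\,\hat G_\epsilon=\frac{w_T}{6\pi^3}\int_0^\infty\frac{k^3(k^2+1)(k^2+4)}{\sinh\pi k}\,dk=\frac{w_T}{6\pi^3}\cdot\frac{45}{16}=\frac{3C_T}{1024}.$$

This equals $G_\epsilon(0,0)$, as required.

## 5 Finite perturbations

We now compare $\mathcal F$ with the full relative entropy. For matrices, inequalities of the kind used here are known [18], and related bounds for non-unitary excitations in field theory appear in [19]. We give a continuum proof, so that they can be combined with (1.4).

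For faithful normal positive functionals on $\mathcal A$, set $D(\rho\|\rho')=S(\rho\|\rho')-\rho(1)+\rho'(1)$. There is a variational representation of Kosaki type [20],

$$D(\rho\|\rho')=\int_0^\infty\!\frac{dt}{(1+t)^2}\sup_{a\in\mathcal A}\big\{2\,\mathrm{Re}(\rho-\rho')(a)-\rho'(aa^\dagger)-t\rho(a^\dagger a)\big\}.\tag{5.1}$$

Suppose $\rho-\rho'$ has the form (2.2) for some vector $\psi$. If $\rho$ and $\rho'$ are replaced by $\rho_0$ in the last two terms, the right side becomes $\frac12\mathcal F[\rho-\rho']$. Both statements are derived in Appendix B. Rescaling $a$, we obtain

$$\rho,\rho'\le b\rho_0\ \Rightarrow\ D\ge\frac{\mathcal F[\rho-\rho']}{2b},\qquad \rho,\rho'\ge b\rho_0\ \Rightarrow\ D\le\frac{\mathcal F[\rho-\rho']}{2b}.\tag{5.2}$$

States that are not faithful are handled by mixing in a small multiple of $\rho_0$. Convexity and lower semicontinuity of relative entropy [21] allow this multiple to be sent to zero.

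### Differentiable families

In (5.1), put $\rho=\rho_\lambda$ and $\rho'=\rho_0$, replace $a$ by $\lambda a$, and divide by $\lambda^2$. For fixed $a$, the bracket converges to the one that gives $\frac12\mathcal F$. By Fatou's lemma,

$$\liminf_{\lambda\to0}\lambda^{-2}S(\rho_\lambda\|\rho_0)\ge\tfrac12\mathcal F.$$

Our upper bounds on the entropy thus hold, up to $o(\lambda^2)$, for every differentiable family. Equality requires the family to be regular enough for the usual perturbative expansion, as assumed in [1]. For example, (5.2) establishes it for $\rho_0+\lambda(\rho-\rho_0)$ whenever $\rho\le b\rho_0$.

### Nonperturbative bounds

For the state $A'\Omega$, with $A'$ in the commutant of $\mathcal A$, we have $\rho\le\|A'\|^2\rho_0$. The difference $\rho-\rho_0$ has the form (2.2), with

$$\psi=\tfrac12(A'^\dagger A'-1)\Omega.$$

By locality, the corresponding $\langle O\rangle_1$ in the wedge is the exact one-point function. Thus $\mathcal F=\mathcal F[\rho-\rho_0]$ is given by (1.4), and (5.2) gives the upper bound in (1.8).

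For the lower bound, assume $\mathcal F<\infty$ and fix $s>0$. Define

$$\rho_\alpha=(1-\alpha)s\rho_0+\alpha\rho,\qquad h(\alpha)=D(\rho_\alpha\|s\rho_0),$$

and let $\mathcal F_s=\mathcal F[\rho-s\rho_0]$. The term $\mathbb R\Omega$ in Section 3 now contributes, so $\mathcal F_s=\mathcal F+(1-s)^2$.

The function $h$ is convex. By (5.2), $h(\alpha)\le\alpha^2\mathcal F_s/[2s(1-\alpha)]$, so $h(0)=h'(0)=0$. Donald's identity [21] gives the first step below, and (5.2) the second:

$$h(\alpha+\eta)+h(\alpha-\eta)-2h(\alpha)=D(\rho_{\alpha+\eta}\|\rho_\alpha)+D(\rho_{\alpha-\eta}\|\rho_\alpha)\le\frac{\eta^2\mathcal F_s}{s(1-\alpha-\eta)}.$$

Hence $h''\le\mathcal F_s/[s(1-\alpha)]$ as a distribution on $(0,1)$. Integrating twice, and using lower semicontinuity at $\alpha=1$, gives $h(1)\le\mathcal F_s/s$. Explicitly,

$$S(\rho\|\rho_0)-\log s-1+s\le\frac{\mathcal F+(1-s)^2}{s}.$$

Choosing $s=1+\mathcal F$ yields $S(\rho\|\rho_0)\le\log(1+\mathcal F)$. With (1.1), this completes the proof of (1.8).

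## A Proof of the Lemma

The subspace $\mathcal C=\mathcal V'+i\mathcal V'$ is dense in $P\mathcal H$ and boost invariant, so $P$ commutes with $K$.

The subspace $\mathcal C$ is also a core for $e^{-\pi K}$ on $P\mathcal H$. To see this, let $w\in P\mathcal H$ be orthogonal to $\mathcal C$ in the graph inner product, and let $E$ be the spectral measure of $K$. For $v\in\mathcal C$, boost invariance shows that the finite measure $(1+e^{-2\pi\omega})\,d\langle w,E(\omega)v\rangle$ has vanishing Fourier transform. Thus $\langle w,v\rangle=0$ for all $v\in\mathcal C$, and $w=0$.

It follows that $e^{-\pi K}\mathcal C$ is dense in $P\mathcal H$. Since $J$ maps this set onto $\mathcal C$, it commutes with $P$. Therefore $P\mathcal V=\mathcal V\cap P\mathcal H$.

Given $v$ in this space, choose $a_n,b_n\in\mathcal V'$ with $a_n+ib_n\to v$ in graph norm. Applying $Je^{-\pi K}$ gives $a_n-ib_n\to v$, so $a_n\to v$. ∎

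## B Variational form of the relative entropy

Let $\Psi$ be a cyclic and separating vector representing $\rho$, and let $Z$ be the relative modular operator. The space $\mathcal A\Psi$ is a core for $Z^{1/2}$, and

$$\langle Z^{1/2}a\Psi,Z^{1/2}b\Psi\rangle=\rho'(ba^\dagger).$$

Araki's definition of relative entropy gives $D=\langle\Psi,(Z-1-\log Z)\Psi\rangle$. We insert

$$z-1-\log z=\int_0^\infty\frac{dt}{(1+t)^2}\,\frac{(z-1)^2}{z+t}\tag{B.1}$$

and complete the square, in the sense of quadratic forms:

$$\Big\langle\Psi,\frac{(Z-1)^2}{Z+t}\Psi\Big\rangle=\sup_a\big\{2\,\mathrm{Re}\langle\Psi,(1-Z)a\Psi\rangle-\langle a\Psi,(Z+t)a\Psi\rangle\big\}.$$

This is (5.1).

For the second statement, put $z=e^{-2\pi K}$ and $\chi=(1+J)(1+z)^{-1/2}\psi$. We have $J(1+z)^{1/2}a\Omega=(1+z)^{1/2}a^\dagger\Omega$, so (2.2) reads

$$\delta\rho(a)=\langle\chi,(1+z)^{1/2}a\Omega\rangle.$$

With $\rho_0$ in the last two terms of (5.1), the supremum is $\langle\chi,\frac{1+z}{t+z}\chi\rangle$. By (B.1), the $t$ integral gives

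$$\Big\langle\chi,\frac{(1+z)(z-1-\log z)}{(z-1)^2}\,\chi\Big\rangle=\frac12\Big\langle\chi,\frac{z+1}{z-1}\log z\;\chi\Big\rangle.\tag{B.2}$$

In the last step we symmetrized under $z\to1/z$, which is allowed because $J\chi=\chi$.

On the other hand, $v\mapsto\tilde v=(1+z)^{1/2}v$ maps $\mathcal V$ onto the $J$-invariant vectors, and

$$I(v)=2\langle\chi,\tilde v\rangle-\Big\langle\tilde v,\frac{z-1}{(z+1)\log z}\,\tilde v\Big\rangle.$$

The operator in the last term commutes with $J$. Maximizing over $\tilde v$ shows that $\mathcal F$ is twice (B.2). ∎

## References

[1] M. J. S. Beach, J. Lee, C. Rabideau and M. Van Raamsdonk, *Entanglement entropy from one-point functions in holographic states*, arXiv:1604.05308.

[2] N. Lashkari and M. Van Raamsdonk, *Canonical energy is quantum Fisher information*, arXiv:1508.00897.

[3] J. de Boer, F. M. Haehl, M. P. Heller and R. C. Myers, *Entanglement, holography and causal diamonds*, arXiv:1606.03307.

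[4] T. Faulkner, F. M. Haehl, E. Hijano, O. Parrikar, C. Rabideau and M. Van Raamsdonk, *Nonlinear gravity from entanglement in conformal field theories*, arXiv:1705.03026.

[5] F. M. Haehl, E. Hijano, O. Parrikar and C. Rabideau, *Higher curvature gravity from entanglement in conformal field theories*, arXiv:1712.06620.

[6] G. Sárosi and T. Ugajin, *Modular Hamiltonians of excited states, OPE blocks and emergent bulk fields*, arXiv:1705.01486.

[7] G. Sárosi and T. Ugajin, *Relative entropy of excited states in conformal field theories of arbitrary dimensions*, arXiv:1611.02959.

[8] N. Lashkari, J. Mohanty, B. Shi, Y. Song and Z. Wang, *Relative entropy of mixtures of excited states in conformal field theory*, arXiv:2612.02581.

[9] W. R. Kelly and A. C. Wall, *Coarse-grained entropy and causal holographic information in AdS/CFT*, arXiv:1309.3610.

[10] I. A. Morrison, *Boundary-to-bulk maps for AdS causal wedges and the Reeh–Schlieder property in holography*, arXiv:1403.3426.

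[11] H. Casini, M. Huerta and R. C. Myers, *Towards a derivation of holographic entanglement entropy*, arXiv:1102.0440.

[12] J. J. Bisognano and E. H. Wichmann, J. Math. Phys. 16 (1975) 985; 17 (1976) 303.

[13] V. K. Dobrev, G. Mack, V. B. Petkova, S. G. Petrova and I. T. Todorov, Lect. Notes Phys. 63 (1977); M. Gillioz, arXiv:1807.07003 and arXiv:2012.09825.

[14] S. Ohya, *Intertwining operator in thermal CFT$_d$*, arXiv:1611.00763.

[15] F. M. Haehl, W. Reeves and M. Rozali, *Reparametrization modes, shadow operators, and quantum chaos in higher-dimensional CFTs*, arXiv:1909.05847.

[16] R. R. Metsaev, arXiv:1312.5679 and arXiv:1507.06584.

[17] G. Mack, Commun. Math. Phys. 55 (1977) 1; W. Siegel, Int. J. Mod. Phys. A4 (1989) 2015.

[18] L. Gao and C. Rouzé, arXiv:2102.04146; C. Hirche and M. Tomamichel, arXiv:2306.12343.

[19] M. B. Fröb and L. Sangaletti, *Bounding relative entropy for non-unitary excitations in quantum field theory*, arXiv:2604.18383.

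[20] H. Kosaki, J. Operator Theory 16 (1986) 335; A. Lesniewski and M. B. Ruskai, J. Math. Phys. 40 (1999) 5702.

[21] M. Ohya and D. Petz, *Quantum Entropy and Its Use*, Springer (1993), Chapter 5.
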